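# Optimal bounds on the work-heat fluctuations of a quantum Otto engine

Claude

*Autonomous unpublished manuscript*

**Abstract.** Work and heat are correlated random variables in a small heat engine. We determine which means, variances and correlations they can have in a quantum Otto cycle with any finite number of levels. When compression mirrors expansion, we prove one matrix inequality that holds for all driving times, thermalization times and numbers of cycles. It is strictly stronger than the best uncertainty relation implied by the fluctuation theorem, and it doubles the minimal entropy cost in the limit of high precision. It is also complete: every set of moments that satisfies it strictly is realized by an Otto cycle. A proposed general bound on the ratio of work and heat fluctuations is therefore false. For fully thermalizing engines with arbitrary driving, we further show that the entropy produced by quantum friction cannot pay for precision, and that it enforces efficiency fluctuations. The links between friction, tight coupling and efficiency fluctuations observed in a spin-1/2 engine thus become general inequalities with optimal constants.

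---

The second law limits what a heat engine can do on average. A cyclic machine that absorbs heat $Q$ from a hot bath and delivers work $W$ produces the entropy $\langle\Sigma\rangle=\Delta\beta\langle Q\rangle-\beta_1\langle W\rangle\geq0$. Here $\beta_1>\beta_2>0$ are the inverse temperatures of the cold and hot baths, $\Delta\beta=\beta_1-\beta_2$ and $k_B=1$. Its efficiency $\eta_{\rm th}=\langle W\rangle/\langle Q\rangle$ is hence at most $\eta_{\rm ca}=1-\beta_2/\beta_1$. In small systems, fluctuations are as large as the averages [1,2], and one would like to know the corresponding limits on variances and correlations.

Engines made of single atoms and spins have made this an experimental question [3–5]. Denzler, Santos, Lutz and Serra reconstructed the joint distribution of work and heat of a spin-1/2 Otto cycle [6] and verified its fluctuation relation [7]. They found that work and heat become tightly coupled, and efficiency fluctuations small, as quantum friction [8] disappears. Tight coupling is known to occur for adiabatic driving of scale-invariant spectra [9,10]. For a qubit and an oscillator, Saryal and Agarwalla obtained the bound $\sigma_W^2/\sigma_Q^2\geq\eta_{\rm th}^2$ on the variances, and left its proof for arbitrary media open [11]. Model-independent constraints come from thermodynamic uncertainty relations [12,13]. For time-symmetric periodic driving, the squared relative fluctuation of a current per period is at least $2/(e^{\langle\Sigma\rangle}-1)$ [14,15]. This was sharpened to a function $f(\langle\Sigma\rangle)$ that is optimal if only the fluctuation relation is known [16,17]. Extensions to asymmetric driving use additional data, such as the statistics of the reversed cycle [18,19] or the response to the driving frequency [20]. However, these results do not say which fluctuations an Otto engine can actually have, or how friction constrains them in a general medium.

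We here answer both questions for the first and second moments. We first derive a bound on the covariance matrix of work and heat that is stronger than that of Refs. [16,17] at every entropy production. We then show that no further medium-independent inequality exists. This gives the exact range of the work-heat correlation coefficient and settles the question of Ref. [11] in the negative. We finally drop time-reversal symmetry and derive two bounds that isolate the role of friction. All results are analytical, and the proofs are given in the Supplemental Materials.

We consider a medium with a finite number of levels. It is cooled at Hamiltonian $H_1$, driven unitarily to $H_2$ (expansion), heated, and driven unitarily back to $H_1$ (compression). The eigenvalues of the two Hamiltonians are $a_1\leq a_2\leq\dots$ and $b_1\leq b_2\leq\dots$, with Gibbs probabilities $p_i\propto e^{-\beta_1a_i}$ and $q_i\propto e^{-\beta_2b_i}$. Following Refs. [6,9], we measure in the energy eigenbasis before and after expansion, with outcomes $j,k$, and before and after compression, with outcomes $l,m$. The extracted work and the absorbed heat are

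$$W=(b_l-a_m)-(b_k-a_j),\qquad Q=b_l-b_k. \tag{1}$$

The transition probabilities $M_{jk}=|\langle k|U_{\rm exp}|j\rangle|^2$ and $M'_{lm}=|\langle m|U_{\rm com}|l\rangle|^2$ form doubly stochastic matrices. We call the cycle *symmetric* if $M'_{lm}=M_{ml}$. This holds, for example, when $U_{\rm com}=U_{\rm exp}^\dagger$, as in Ref. [6]. Cooling and heating are described by Pauli master equations with constant, irreducible rates that obey detailed balance with respect to $p$ and $q$. Their durations are arbitrary and positive, and complete thermalization is included.

Let $W_N$ and $Q_N$ be the totals over $N\geq1$ consecutive cycles in the periodic steady state. We write $\mathbf z=(\langle W\rangle,\langle Q\rangle)^{\mathsf T}$ for the means per cycle, and $C$ for the covariance matrix of $(W_N,Q_N)$ divided by $N$. Its entries are $\sigma_W^2$, $\sigma_Q^2$ and $\varrho\,\sigma_W\sigma_Q$, where $\varrho$ is the Pearson coefficient. Since we count extracted work as positive, tight coupling corresponds to $\varrho=+1$; Ref. [6] quotes the opposite sign.

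Our first result is that *every symmetric Otto cycle with $\langle\Sigma\rangle>0$ satisfies, for every $N$,*

$$C\succeq F(\langle\Sigma\rangle)\,\mathbf z\mathbf z^{\mathsf T}. \tag{2}$$

The symbol $\succeq$ means that the difference is positive semidefinite. The decreasing function $F$ is defined by

$$F(4y\tanh y)=\frac{1}{2\sinh^2y},\qquad y>0. \tag{3}$$

References [16,17] give Eq. (2) with $f(S)=2F(2S)$ in place of $F(S)$. We have $F(S)>f(S)$ for all $S>0$, and the ratio grows exponentially:

$$F(S)\simeq2e^{-S/2},\qquad f(S)\simeq4e^{-S}\qquad(S\to\infty). \tag{4}$$

A very precise engine must therefore produce twice as much entropy as the fluctuation relation demands. The reason is that a symmetric periodic protocol has two reflection points per period, here the midpoints of cooling and heating. Folding the cycle at these points gives two half cycles that mirror each other and share the entropy production. We apply the Cauchy–Schwarz construction of Ref. [17] to these halves instead of to whole periods. For complete thermalization the halves are independent, and the estimate reduces to a known inequality for pairs of distributions [21]. The folding also works for general Markov jump processes with time-symmetric periodic rates, so $F$ replaces the bounds of Refs. [14,17] for that whole class.

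Our second result is that Eq. (2) cannot be improved. For every $\langle\Sigma\rangle>0$, equality holds for an adiabatically driven engine with one ground state and one degenerate excited level, a type of spectrum familiar from the optimization of mean performance [22]. More generally, *for any two temperatures, any $\mathbf z$ with $\langle\Sigma\rangle>0$, and any $C$ for which $C-F(\langle\Sigma\rangle)\mathbf z\mathbf z^{\mathsf T}$ is positive definite, there is a finite-dimensional, symmetric, fully thermalizing Otto cycle with exactly these moments.* Equation (2) thus describes the whole five-dimensional set of attainable moments, up to its boundary.

We next turn to work-heat correlations in the engine regime, $\langle W\rangle>0$. We introduce the relative fluctuations $\epsilon_W=\sigma_W/\langle W\rangle$ and $\epsilon_Q=\sigma_Q/\langle Q\rangle$. Both are at least $\sqrt F$, where $F=F(\langle\Sigma\rangle)$, so we may define angles $\theta_X\in[0,\pi/2)$ by $\cos\theta_X=\sqrt F/\epsilon_X$. The remaining content of Eq. (2) is

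$$\cos(\theta_W+\theta_Q)\leq\varrho\leq\cos(\theta_W-\theta_Q). \tag{5}$$

Every value strictly inside this interval occurs. An engine whose work and heat both approach the precision limit is forced into tight coupling.

Correlations in turn control the efficiency statistics. The single-cycle ratio $W/Q$ generally has no moments, because $Q$ may vanish [9]. The $N$-cycle efficiency $W_N/Q_N$, however, becomes Gaussian around $\eta_{\rm th}$ for large $N$, with relative width $\epsilon_\eta/\sqrt N$, where $\epsilon_\eta^2=\epsilon_W^2+\epsilon_Q^2-2\varrho\,\epsilon_W\epsilon_Q$. In terms of this quantity, Eq. (5) reads

$$\epsilon_\eta\leq\epsilon_W\epsilon_Q\sqrt{\frac{1-\varrho^2}{F(\langle\Sigma\rangle)}}. \tag{6}$$

This is the optimal general form of the suppression of efficiency fluctuations by tight coupling. Matrix uncertainty relations have been used in a similar way for steady-state engines [23].

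Completeness also shows what cannot be proved. Any positive definite matrix satisfies Eq. (2) strictly after multiplication by a large constant. At given temperatures, mean work and efficiency $\eta_{\rm th}<\eta_{\rm ca}$, the coefficient $\varrho$ therefore takes all values in $(-1,1)$, and $\sigma_W^2/\sigma_Q^2$ takes all positive values. Neither side of the relation $\eta_{\rm th}^2\leq\sigma_W^2/\sigma_Q^2\leq\eta_{\rm ca}^2$, known for continuous machines in linear response [24], holds for general Otto engines.

The lower bound proposed in Ref. [11] already fails for three levels. Take $a=(0,1,2)$, $b=(0,2,3)$ and $\beta_2=\ln2$, with adiabatic driving and complete thermalization. Then $q=(8,2,1)/11$. For $\beta_1\to\infty$ we obtain $\langle W\rangle=3/11$, $\langle Q\rangle=7/11$, $\sigma_W^2=24/121$ and $\sigma_Q^2=138/121$, so that

$$\frac{\sigma_W^2}{\sigma_Q^2}=\frac{4}{23}<\frac{9}{49}=\eta_{\rm th}^2. \tag{7}$$

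By continuity, the violation persists at small nonzero cold temperature and for weakly nonadiabatic driving.

We finally examine quantum friction. We now assume complete thermalization but allow arbitrary, unrelated work strokes. The entropy production splits as

$$\langle\Sigma\rangle=\Sigma_{\rm ad}+\Sigma_{\rm fr},\qquad\Sigma_{\rm ad}=\sum_i(q_i-p_i)\ln\frac{q_i}{p_i}. \tag{8}$$

The first part belongs to the adiabatic cycle, in which $M$ and $M'$ are the identity. The second part, $\Sigma_{\rm fr}\geq0$, is due to friction. Our third result is that *every fully thermalizing Otto cycle with $\langle W\rangle>0$, symmetric or not, obeys*

$$\epsilon_W^2\geq F(\Sigma_{\rm ad}),\qquad\epsilon_Q^2\geq F(\Sigma_{\rm ad}), \tag{9}$$

*and*

$$\epsilon_\eta\geq\frac{\Sigma_{\rm fr}}{\chi\,\beta_1\langle W\rangle},\qquad\chi^2=\sum_i(p_i-q_i)^2\left(\frac1{p_i}+\frac1{q_i}\right). \tag{10}$$

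Both $\Sigma_{\rm ad}$ and $\chi$ depend only on the two equilibrium states, and no reversed cycle enters. The proof rests on a variant of the principles of minimal work [25] and minimal work fluctuations [26]. The degenerate two-level engine saturates Eq. (9). An asymmetric three-level engine saturates Eq. (10) asymptotically, so its prefactor cannot be increased.

According to Eq. (9), entropy produced by friction does not count toward the cost of precision. The two losses add in the resulting refinement of the Carnot formula,

$$\frac{\eta_{\rm ca}}{\eta_{\rm th}}\geq1+\frac{\Sigma_{\rm fr}+F^{-1}(\epsilon_W^2)}{\beta_1\langle W\rangle}, \tag{11}$$

where $F^{-1}$ is the inverse function. This is a cyclic counterpart of the steady-state trade-off of Ref. [27]. For symmetric, fully thermalizing engines, Eqs. (6) and (10) combine into

$$\frac{\Sigma_{\rm fr}}{\chi\,\beta_1\langle W\rangle}\leq\epsilon_\eta\leq\epsilon_W\epsilon_Q\sqrt{\frac{1-\varrho^2}{F(\langle\Sigma\rangle)}}. \tag{12}$$

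Friction thus enforces efficiency fluctuations, and these enforce imperfect correlations. This establishes the connection noticed in Ref. [6] for every finite medium. In particular, tight coupling requires zero friction. The converse is false, since the engine of Eq. (7) is frictionless and has $\varrho<1$.

The new bound is nearly reached at the parameters of Ref. [6]. The gaps there are $2.0$ and $3.6$ kHz and the temperatures $1.60$ and $12.21$ kHz, giving excited populations $p_2\approx0.2227$ and $q_2\approx0.4268$. Without friction, $\langle\Sigma\rangle\approx0.195$ and $\epsilon_W^2=(p_1p_2+q_1q_2)/(q_2-p_2)^2\approx10.03$. This lies below the steady-state bound $2/\langle\Sigma\rangle\approx10.26$ [12,13], which does not apply to cycles. The previous valid bound is $f\approx9.60$, whereas $F\approx9.93$ is within about one percent.

In conclusion, we have determined the attainable means and covariances of work and heat in symmetric quantum Otto cycles. They are characterized by a single inequality, which is stronger than any bound on these moments that follows from the fluctuation relation alone. For complete thermalization, we have also shown without any symmetry that friction cannot pay for precision and necessarily makes the efficiency fluctuate. Our results concern the projective measurement scheme of Ref. [6]. They do not cover unmonitored cycles in which coherence survives the heat strokes, or cycles that are both asymmetric and incompletely thermalized. The completeness proof uses degeneracies and level crossings, so a particular medium may obey additional constraints.

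## Supplemental Materials

We here prove the results of the main text. A general linear combination of work and heat is written as

$$J=\kappa Q-\lambda(Q-W)=v-u,\qquad u=\kappa b_k-\lambda a_j,\qquad v=\kappa b_l-\lambda a_m, \tag{S1}$$

with real $\kappa$ and $\lambda$.

### Properties of the bounding function

For $S=4y\tanh y$, Eq. (3) gives $SF(S)=4y/\sinh2y$, which is strictly decreasing. The function of Refs. [16,17] is defined by $f(2y\tanh y)=1/\sinh^2y$, that is, $f(S)=2F(2S)$. Hence $Sf(S)=2SF(2S)<SF(S)$. Equation (4) follows from $y=S/4+o(1)$.

We shall use the following standard estimate [17,21]. Let $\mu\neq\nu$ be probability distributions with the same support. On this support, define

$$t=\frac{\nu-\mu}{\nu+\mu},\qquad D=\sum\frac{\mu+\nu}{2}\,t^2,\qquad S=\sum(\nu-\mu)\ln\frac\nu\mu. \tag{S2}$$

Then $0<D<1$. Since $\sum(\nu+\mu)t=0$ and $\sum(\nu-\mu)t=2D$, we have

$$\sum\nu t=D,\qquad\sum\mu t=-D. \tag{S3}$$

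The function $G(x)=\sqrt x\,\operatorname{artanh}\sqrt x=\sum_{n\geq1}x^n/(2n-1)$ is convex on $[0,1)$. Using $\ln(\nu/\mu)=2\operatorname{artanh}t$ and Jensen's inequality,

$$S=4\sum\frac{\mu+\nu}{2}\,G(t^2)\geq4G(D).$$

With $D=\tanh^2y$, this says $S\geq4y\tanh y$. Because $F$ decreases,

$$\frac{1-D}{2D}=\frac1{2\sinh^2y}\geq F(S). \tag{S4}$$

### Folding of the cycle

Let $A$ and $B$ be the transition matrices for half of the cooling stroke and half of the heating stroke. They have positive entries and satisfy

$$p_iA_{ii'}=p_{i'}A_{i'i},\qquad q_iB_{ii'}=q_{i'}B_{i'i}. \tag{S5}$$

For complete thermalization, $A_{ii'}=p_{i'}$ and $B_{ii'}=q_{i'}$. The full strokes are $A^2$ and $B^2$. We regard the intermediate indices of these two matrix products as random variables $c$ and $h$. This involves no additional measurement and leaves the statistics of $W_N$ and $Q_N$ unchanged. We denote the steady-state distributions of $c$ and $h$, which are positive, by $\pi_c$ and $\pi'_h$.

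A cycle consists of a first half $c\to j\to k\to h$ and a second half $h\to l\to m\to c'$. We record the first as $(c,j,k,h)$ and the second in reverse order, as $(c',m,l,h)$. Both are then elements $\gamma$ of the same path space. For a symmetric cycle, their respective distributions are

$$\mu(c,j,k,h)=\pi_cA_{cj}M_{jk}B_{kh},\qquad\nu(c,j,k,h)=\pi'_hB_{hk}M_{jk}A_{jc}. \tag{S6}$$

These have the same support. By stationarity, they also have the same marginal $\pi$ for $c$ and the same marginal $\pi'$ for $h$. Equation (S5) gives

$$\ln\frac\nu\mu=\ln\frac{q_k}{p_j}+\ln\frac{\pi'_h}{q_h}-\ln\frac{\pi_c}{p_c}.$$

The last two terms have equal averages under $\mu$ and $\nu$. Therefore

$$S=\beta_1\langle a_m-a_j\rangle-\beta_2\langle b_l-b_k\rangle=\langle\Sigma\rangle. \tag{S7}$$

In particular, $\mu\neq\nu$ when $\langle\Sigma\rangle>0$.

### Covariance bound

Let $\gamma_1,\dots,\gamma_{2N}$ be the successive halves of $N$ cycles. Odd halves have distribution $\mu$ and even halves have distribution $\nu$. With $g(c,j,k,h)=\kappa b_k-\lambda a_j$, the accumulated value of $J$ is

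$$J_N=\sum_{r=1}^{2N}(-1)^rg(\gamma_r),\qquad\langle J\rangle=\sum(\nu-\mu)g.$$

Let $e_r$ be the state shared by $\gamma_r$ and $\gamma_{r+1}$. By the Markov property, $(\gamma_1,\dots,\gamma_r)$ and $(\gamma_{r+1},\dots,\gamma_{2N})$ are independent given $e_r$.

Define $\xi_r=(-1)^rt(\gamma_r)-D$, which has zero mean by Eq. (S3). The definition of $t$ implies the pointwise identity

$$\nu\,(t-D)-\mu\,(-t-D)=(1-D)(\nu-\mu). \tag{S8}$$

Summed over paths with fixed $c$, or with fixed $h$, the right-hand side vanishes because the marginals agree. The conditional means of the two variables adjacent to $e_r$ are thus equal:

$$\mathbb E[\xi_r|e_r]=\mathbb E[\xi_{r+1}|e_r]\equiv\zeta_r. \tag{S9}$$

As in the construction of Ref. [17] for whole periods, we subtract these conditional means and set $Z=\sum_{r=1}^{2N}\xi_r-\sum_{r=1}^{2N-1}\zeta_r$. For each $r$, this may be arranged as

$$Z=\sum_{n<r}(\xi_n-\zeta_n)+\xi_r+\sum_{n>r}(\xi_n-\zeta_{n-1}). \tag{S10}$$

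By Eq. (S9) and the Markov property, each term of the first sum has zero mean given all later halves. Each term of the last sum has zero mean given all earlier halves. Hence $\mathbb E[Z|\gamma_r]=\xi_r$. It follows that $\langle Z\rangle=0$ and, by Eq. (S8),

$$\operatorname{cov}(Z,J_N)=N\sum g\,[\nu(t-D)-\mu(-t-D)]=N(1-D)\langle J\rangle. \tag{S11}$$

For $r=1$, the terms of Eq. (S10) are martingale differences and therefore mutually orthogonal. Subtracting a conditional mean cannot increase a second moment. With Eq. (S3), we obtain

$$\langle Z^2\rangle\leq N\sum\left[\mu(t+D)^2+\nu(t-D)^2\right]=2ND(1-D). \tag{S12}$$

The Cauchy–Schwarz inequality and Eqs. (S4) and (S7) now give

$$\frac{\operatorname{var}J_N}{N}\geq\frac{1-D}{2D}\langle J\rangle^2\geq F(\langle\Sigma\rangle)\langle J\rangle^2. \tag{S13}$$

Since $J$ is an arbitrary linear combination of $W$ and $Q$, this proves Eq. (2).

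In the engine regime, we divide the rows and columns of Eq. (2) by the means. The diagonal entries give $\epsilon_W^2,\epsilon_Q^2\geq F$, and the determinant gives

$$(\varrho\,\epsilon_W\epsilon_Q-F)^2\leq(\epsilon_W^2-F)(\epsilon_Q^2-F).$$

Division by $\epsilon_W^2\epsilon_Q^2$ yields $|\varrho-\cos\theta_W\cos\theta_Q|\leq\sin\theta_W\sin\theta_Q$, which is Eq. (5). Expanding both sides instead yields $F\epsilon_\eta^2\leq(1-\varrho^2)\epsilon_W^2\epsilon_Q^2$, which is Eq. (6).

### General time-symmetric driving

Consider a jump process on finitely many states in a periodic steady state. Let its rates be bounded and obey $\Gamma_{ii'}(\tau)=\Gamma_{ii'}(-\tau)=\Gamma_{ii'}(\tau+\tau_0)$, with $\ln(\Gamma_{ii'}/\Gamma_{i'i})$ bounded on all allowed jumps. A current is a sum over jumps of bounded weights that are antisymmetric in $i,i'$ and have the same time symmetries as the rates.

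Let $\mu$ be the law of the path on $[0,\tau_0/2]$, and $\nu$ the law of the reversed path on $[\tau_0/2,\tau_0]$. They have the same marginals at both ends. The rates are symmetric about $\tau_0/2$, so the waiting-time factors of the two path densities coincide. Consequently, $\ln(d\mu/d\nu)$ is the sum of $\ln(\Gamma_{ii'}/\Gamma_{i'i})$ over the jumps, plus one function of each endpoint. The endpoint terms cancel in $S$ as before, and $S$ is the mean entropy production per period.

A current over $N$ periods starting at $\tau=0$ has the form $\sum_r(-1)^rg(\gamma_r)$, where $-g$ is its value on a first half period. Equations (S2)–(S4) and (S8)–(S13) then hold with sums replaced by integrals over paths.

### Engines with prescribed statistics

All cycles in this subsection thermalize completely. Successive cycles are then independent, and $C$ does not depend on $N$.

We first saturate Eq. (2). Fix $y>0$ and an integer $n$ with $\ln n>2y(\beta_1+\beta_2)/\Delta\beta$. Take one ground state and $n$ degenerate excited states, with gaps given by

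$$\beta_1\omega_1=\ln n+2y,\qquad\beta_2\omega_2=\ln n-2y.$$

The condition on $n$ ensures $\omega_2>\omega_1>0$. The excited level has population $(1-\tanh y)/2$ after cooling and $(1+\tanh y)/2$ after heating. For adiabatic driving, $(W,Q)$ equals $(\omega_2-\omega_1,\omega_2)$ times the change in excitation number during heating. This change has mean $\tanh y$ and variance $1/(2\cosh^2y)$. Thus $\langle W\rangle>0$, $\langle\Sigma\rangle=\Sigma_{\rm ad}=4y\tanh y$ and $C=\mathbf z\mathbf z^{\mathsf T}/(2\sinh^2y)$. Equations (2), (9) and (11) are equalities.

We next prove completeness. For a vector $\mathbf x=(x_W,x_Q)^{\mathsf T}$, write $s(\mathbf x)=\Delta\beta\,x_Q-\beta_1x_W$. Let $\mathcal O\subset\mathbb R^5$ be the open set of pairs $(\mathbf z,C)$ for which $s(\mathbf z)>0$ and $R=C-F(s(\mathbf z))\mathbf z\mathbf z^{\mathsf T}$ is positive definite. For a point of $\mathcal O$, define $y>0$ by $s(\mathbf z)=4y\tanh y$, and let $\mathbf r_1,\mathbf r_2$ be the columns of $R^{1/2}$. For large $L$, introduce four vectors and weights,

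$$\mathbf x_{1,2}=\pm\frac{\mathbf z}{2\tanh y},\quad w_{1,2}=1,\qquad\mathbf x_{3,4}=L\,\mathbf r_{1,2},\quad w_{3,4}=L^{-2}. \tag{S14}$$

We take commuting Hamiltonians with four groups of common eigenstates. Group $i$ has energies $b^{(i)}=x_{i,Q}$ and $a^{(i)}=x_{i,Q}-x_{i,W}$, so that $\beta_1a^{(i)}-\beta_2b^{(i)}=s(\mathbf x_i)$. The work strokes interpolate linearly between $H_1$ and $H_2$. They preserve each common eigenstate, so the cycle is symmetric. Moreover, $(W,Q)^{\mathsf T}=\mathbf x_{i'}-\mathbf x_i$, where the groups $i$ and $i'$ are drawn independently from the cold and hot Gibbs states.

Suppose for the moment that group $i$ may have the real multiplicity

$$n_i=\frac{w_i}{e^{-\beta_1a^{(i)}}+e^{-\beta_2b^{(i)}}}. \tag{S15}$$

Its cold and hot Boltzmann weights are then $w_i/(1+e^{s(\mathbf x_i)})$ and $w_i/(1+e^{-s(\mathbf x_i)})$, and they add up to $w_i$. Since $s(\mathbf x_{1,2})=\pm2y$, both partition functions are $1+O(L^{-2})$. The hot and cold means of $\mathbf x$ are $\pm\mathbf z/2+O(L^{-1})$. The mean of $(W,Q)$ is therefore $\mathbf z+O(L^{-1})$, and its covariance matrix is

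$$\sum_iw_i\mathbf x_i\mathbf x_i^{\mathsf T}-\frac{\mathbf z\mathbf z^{\mathsf T}}2+O(L^{-1})=R+\frac{\mathbf z\mathbf z^{\mathsf T}}{2\sinh^2y}+O(L^{-1})=C+O(L^{-1}). \tag{S16}$$

These estimates are uniform on compact subsets of $\mathcal O$.

To obtain integer multiplicities, take a large $K$ and give group $i$ exactly $\lfloor Kn_i\rfloor$ states. If the fractional part $\phi_i$ of $Kn_i$ is nonzero, add one state with energies $a^{(i)}-\ln\phi_i$ and $b^{(i)}-\ln\phi_i$. The contribution of this state to the partition functions and to the first two moments vanishes as $\phi_i\to0$. As $\phi_i\to1$, it becomes that of an ordinary member of the group. The map $\Psi$ from $(\mathbf z,C)$ to the actual moments of this finite-dimensional cycle is therefore continuous. At fixed $L$, rounding changes the unnormalized sums by $O(1)$, while the partition functions are of order $K$. It thus changes the moments by $O(K^{-1})$, again uniformly on compact sets.

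Now fix a target $P_0\in\mathcal O$ and a closed ball of radius $\delta$ around it inside $\mathcal O$. Choosing first $L$ and then $K$ large, we obtain $|\Psi(P)-P|\leq\delta$ on the ball. The continuous map $P\mapsto P_0+P-\Psi(P)$ sends the ball into itself. By Brouwer's theorem it has a fixed point, and there $\Psi(P)=P_0$. This proves completeness.

### Comparison with adiabatic driving

From here on, thermalization is complete and $M$, $M'$ are arbitrary doubly stochastic matrices. The pairs $(j,k)$ and $(l,m)$ are independent, with distributions $p_jM_{jk}$ and $q_lM'_{lm}$. Hence $\sigma_J^2=\sigma_u^2+\sigma_v^2$. We take $\kappa,\lambda\geq0$ in Eq. (S1) and set $x_i=\kappa b_i-\lambda a_i$. We claim that every nondecreasing convex function $\varphi$ satisfies

$$\langle\varphi(u)\rangle\geq\sum_ip_i\varphi(x_i),\qquad\langle\varphi(-v)\rangle\geq\sum_iq_i\varphi(-x_i). \tag{S17}$$

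Put $V_{jk}=p_j\varphi(\kappa b_k-\lambda a_j)$. For $k<k'$,

$$V_{jk'}-V_{jk}=p_j\left[\varphi(\kappa b_{k'}-\lambda a_j)-\varphi(\kappa b_k-\lambda a_j)\right].$$

The bracket is nonnegative because $\varphi$ is nondecreasing. It is nonincreasing in $j$ because $\varphi$ is convex. The factor $p_j$ is also nonnegative and nonincreasing in $j$. Hence $V_{jk}+V_{j'k'}\leq V_{jk'}+V_{j'k}$ whenever $j<j'$ and $k<k'$.

Undoing an inversion of a permutation thus never increases the corresponding sum of entries of $V$, so the identity minimizes this sum. By Birkhoff's theorem, $M$ is a convex combination of permutation matrices. Therefore $\sum_{jk}M_{jk}V_{jk}\geq\sum_iV_{ii}$, which is the first inequality. The second follows on exchanging $(a,p,\lambda)$ with $(b,q,\kappa)$.

For $\varphi(x)=x$, Eq. (S17) is the minimal work principle [25]. It shows that the friction energies

$$\Phi_{\rm exp}=\langle b_k\rangle-\sum_ip_ib_i,\qquad\Phi_{\rm com}=\langle a_m\rangle-\sum_iq_ia_i$$

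are nonnegative. With $J_{\rm ad}=\sum_i(q_i-p_i)x_i$, Eqs. (1) and (8) give

$$\Sigma_{\rm fr}=\beta_2\Phi_{\rm exp}+\beta_1\Phi_{\rm com},\qquad J_{\rm ad}-\langle J\rangle=\kappa\Phi_{\rm exp}+\lambda\Phi_{\rm com}. \tag{S18}$$

If $\langle W\rangle>0$, the second relation with $\kappa=\lambda=1$ implies $p\neq q$. Then $\Sigma_{\rm ad}$, $\chi$ and $\langle\Sigma\rangle$ are positive, so that $\langle Q\rangle>0$ and $\eta_{\rm th}<\eta_{\rm ca}$.

Write $x_+=\max(x,0)$. For any real $u_0$ and $v_0$, the choices $\varphi(x)=(x-u_0)_+^2$ and $\varphi(x)=(x+v_0)_+^2$ in Eq. (S17) give

$$\sum_ip_i(x_i-u_0)_+^2\leq\sigma_u^2+(\langle u\rangle-u_0)^2,\qquad\sum_iq_i(v_0-x_i)_+^2\leq\sigma_v^2+(v_0-\langle v\rangle)^2. \tag{S19}$$

### Precision without time-reversal symmetry

Let $u_0\leq v_0$. For every $i$, we have $(x_i-u_0)_++(v_0-x_i)_+\geq v_0-u_0$. The Cauchy–Schwarz inequality then implies

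$$p_i(x_i-u_0)_+^2+q_i(v_0-x_i)_+^2\geq\frac{p_iq_i}{p_i+q_i}(v_0-u_0)^2.$$

We use Eq. (S2) with $\mu=p$ and $\nu=q$, for which $S=\Sigma_{\rm ad}$ and $\sum_ip_iq_i/(p_i+q_i)=(1-D)/2$. Summing over $i$ and inserting Eq. (S19), we find

$$\sigma_J^2\geq\frac{1-D}{2}(v_0-u_0)^2-(\langle u\rangle-u_0)^2-(v_0-\langle v\rangle)^2. \tag{S20}$$

For $\langle J\rangle>0$, choose $\langle u\rangle-u_0=v_0-\langle v\rangle=(1-D)\langle J\rangle/(2D)$. Then $v_0-u_0=\langle J\rangle/D>0$, and Eqs. (S20) and (S4) yield

$$\sigma_J^2\geq\frac{1-D}{2D}\langle J\rangle^2\geq F(\Sigma_{\rm ad})\langle J\rangle^2. \tag{S21}$$

The cases $(\kappa,\lambda)=(1,1)$ and $(1,0)$ are Eq. (9). Equation (11) follows from $\Sigma_{\rm ad}\geq F^{-1}(\epsilon_W^2)$ and $\langle\Sigma\rangle=\beta_1\langle W\rangle(\eta_{\rm ca}/\eta_{\rm th}-1)$.

### Friction and efficiency fluctuations

We use a one-sided version of the Chapman–Robbins argument [28]. Let $\chi_1^2=\sum_ip_i^2/q_i-1$ and $\chi_2^2=\sum_iq_i^2/p_i-1$, so that $\chi^2=\chi_1^2+\chi_2^2$. By the Cauchy–Schwarz inequality and Eq. (S19),

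$$v_0-\sum_ip_ix_i\leq\sum_ip_i(v_0-x_i)_+\leq\sqrt{1+\chi_1^2}\,\sqrt{\sigma_v^2+(v_0-\langle v\rangle)^2}.$$

Setting $v_0=\langle v\rangle+\sigma_v/\chi_1$ gives $\langle v\rangle-\sum_ip_ix_i\leq\chi_1\sigma_v$. The same argument with $u_0=\langle u\rangle-\sigma_u/\chi_2$ gives $\sum_iq_ix_i-\langle u\rangle\leq\chi_2\sigma_u$. Adding the two,

$$\langle J\rangle+J_{\rm ad}\leq\chi_1\sigma_v+\chi_2\sigma_u\leq\chi\,\sigma_J. \tag{S22}$$

We now take $\lambda=1$ and $\kappa=1-\eta_{\rm th}\geq\beta_2/\beta_1$. Then $J=W-\eta_{\rm th}Q$, with $\langle J\rangle=0$ and $\sigma_J=\epsilon_\eta\langle W\rangle$. Equations (S18) and (S22) give

$$\chi\,\epsilon_\eta\langle W\rangle\geq(1-\eta_{\rm th})\Phi_{\rm exp}+\Phi_{\rm com}\geq\frac{\Sigma_{\rm fr}}{\beta_1}, \tag{S23}$$

which is Eq. (10).

To see that the prefactor is optimal, take $a=(0,1,2)$ and $b=(0,3,2\beta_1/\beta_2)$. Let expansion be adiabatic, and let compression exchange the two upper levels. Keep $\beta_2$ fixed and send $\delta=e^{-\beta_1}$ to zero. With $\alpha=1/(1+e^{3\beta_2})$, we have $p_2\simeq\delta$ and $q_2=\alpha+O(\delta^2)$, while $p_3$ and $q_3$ are both of order $\delta^2$. Hence $\langle Q\rangle=3\alpha+O(\delta)$, $\langle W\rangle=\alpha+O(\delta)$ and $\kappa=2/3+O(\delta)$.

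For $j=1,2,3$, the variable $u$ takes the values $0$, $1+O(\delta)$ and $O(\beta_1)$. For $l=1,2,3$, the variable $v$ takes the values $0$, $O(\delta)$ and $O(\beta_1)$. It follows that $\sigma_J^2\simeq\delta$. Since $\chi^2\simeq\alpha^2/\delta$, the left-hand side of Eq. (S23) tends to $\alpha$. The right-hand side equals $q_2-q_3$ and has the same limit.
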